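\documentclass[letterpaper,DIV=17]{scrartcl}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}
\title{Normality of Products and Powers in Zero Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be independent random numbers whose laws are non-atomic, invariant and ergodic under $x\mapsto bx \bmod 1$. We prove a dichotomy that needs no entropy assumption: either the base-$b$ block frequencies of $XY$ converge in probability to those of a normal number, or $XY$ is almost surely deterministic. The second case occurs exactly when an explicit cohomological equation is solvable. If the equation pairing $X$ with itself has no solution, then $P(X)$ is normal in probability for every rational polynomial $P$ of degree at least two. A differencing argument excludes solutions for several classical zero-entropy processes, including polynomial and $\mathcal B$-free digit sequences. Some hypothesis is necessary, as we construct a non-atomic ergodic measure for which $X^2$ is almost surely deterministic.

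\noindent{\small\textbf{Keywords:} normal numbers, deterministic numbers, zero entropy, cocycles\\
\textbf{MSC:} 11K16; 37A44; 37A35; 37A20}
\end{abstract}

\section{Introduction}

Fix an integer $b\ge2$ and let $Tx=bx\bmod 1$. The base-$b$ digit statistics of a real number $y$ are recorded by the empirical measures
\[
L_N(y):=\frac1N\sum_{n<N}\delta_{b^ny\bmod 1}.
\]
We call $y$ \emph{generic} for $\nu$ if $L_N(y)\to\nu$, and \emph{normal} if it is generic for Lebesgue measure. At the other extreme, $y$ is \emph{deterministic} if every limit point of $L_N(y)$ has entropy zero.

Sums of deterministic numbers are deterministic, so addition cannot create randomness from nothing. Multiplication mixes digits much more strongly. For example, Hochman and Shmerkin \cite{HS} proved that the square of a typical point of the middle-third Cantor set is normal in base $3$. Their method, like that of Host \cite{Host}, needs positive entropy, and Hochman \cite{Hoc} has recently stressed that Host's theorem is unknown in entropy zero. We treat the corresponding problem for multiplication in a single base: when are products and powers of typical points normal, if nothing is assumed about entropy?

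Our model is the following. A \emph{$b$-measure} is a $T$-invariant probability measure on $[0,1)$. We draw $X$ and $Y$ independently from non-atomic ergodic $b$-measures $\mu$ and $\nu$. Write $e(t)=e^{2\pi it}$. A random number $Z$ is \emph{normal in probability} if
\begin{equation}\label{eq:prob}
\E\Big|\frac1N\sum_{n<N}e(hb^nZ)\Big|\longrightarrow0\qquad\text{for every integer }h\neq0.
\end{equation}
Then $L_{N_k}(Z)\to\Leb$ almost surely along a fixed sequence $N_k$. In particular, almost surely $Z$ contains every block of digits and is not deterministic.

Let $\xi(x)=\lfloor bx\rfloor$ be the first digit of $x$. Up to a boundary term, $b^nXY$ is congruent modulo $1$ to
\[
\lfloor b^nX\rfloor Y\equiv\sum_{a=0}^{n-1}\xi(T^aX)\,T^{n-1-a}Y .
\]
This is an ergodic sum in which one argument runs forwards and the other backwards. One expects it to equidistribute unless it telescopes. Accordingly, we call the pair $(\mu,\nu)$ \emph{resonant} if there are an integer $h\ge1$ and a measurable function $g$ with $|g|=1$ such that
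\begin{equation}\label{eq:res}
g(x,Ty)=e\big(h\,\xi(x)\,y\big)\,g(Tx,y)\qquad\text{for $\mu\times\nu$-almost every }(x,y).
\end{equation}

\begin{theorem}\label{thm:product}
Let $X$ and $Y$ be independent, with non-atomic ergodic $b$-measures $\mu$ and $\nu$ as their laws.
\begin{enumerate}[(i)]
\item If $(\mu,\nu)$ is not resonant, then $yX$ is normal in probability for every real $y$ that is generic for $\nu$. In particular, $XY$ is normal in probability.
\item If $(\mu,\nu)$ is resonant, then $\mu$ and $\nu$ have entropy zero and $XY$ is almost surely deterministic.
\end{enumerate}
\end{theorem}

So there is no intermediate behavior. For powers of a single number the factors are no longer independent, but the same equation controls every degree.

\begin{theorem}\label{thm:poly}
Let the law $\mu$ of $X$ be a non-atomic ergodic $b$-measure such that $(\mu,\mu)$ is not resonant. Then $P(X)$ is normal in probability for every $P\in\Q[t]$ of degree $d\ge2$.
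\end{theorem}

Both theorems are proved in Section~\ref{sec:main}. One might guess that non-atomicity alone suffices. The next result, proved in Section~\ref{sec:counter}, shows that it does not. Together with Theorem~\ref{thm:poly}, it also shows that case (ii) above occurs.

\begin{theorem}\label{thm:counter}
For every $b\ge2$ there is a non-atomic ergodic $b$-measure for which $X^2$ is almost surely deterministic.
\end{theorem}

Our results have two limitations. We obtain normality in probability, and we do not know whether almost sure normality holds under the same hypotheses. Also, everything takes place in the base $b$, so we make no claim about Host's theorem for independent bases.

\subsection{A defect criterion}

To apply the theorems one has to exclude resonance. We call $\mu$ a \emph{Dirichlet measure} if $\int e(k_jx)\,d\mu(x)\to1$ for some sequence of non-zero integers $k_j$.

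We say that $\mu$ has \emph{isolated defects} if there are constants $c>0$ and $K\ge1$ with the following property. For every $R$ there are an integer $m$ and a coupling $(X,\tilde X)$ of $\mu$ with itself such that, with probability at least $c$, the first $m$ digits of $X$ and $\tilde X$ differ, but only inside a block of $K$ consecutive positions contained in $(R,m-R]$. A measure on a periodic orbit does not have this property, so an ergodic measure with isolated defects is non-atomic.

\begin{theorem}\label{thm:criterion}
Let $\mu$ and $\nu$ be non-atomic ergodic $b$-measures. The pair $(\mu,\nu)$ is not resonant if $\mu$ has positive entropy, if $\mu$ is not a Dirichlet measure, or if $\mu$ has isolated defects.
\end{theorem}

The last condition asks for a single defect in an arbitrarily long window, so it is compatible with very low complexity.

\begin{cor}\label{cor:examples}
Let $X=\sum_{n\ge1}\xi_nb^{-n}$, where the digits are of one of the following types.
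\begin{enumerate}[(a)]
\item $\xi_n=\lfloor b\{Q(n)\}\rfloor$ with $Q(n)=\alpha n^k+\beta_{k-1}n^{k-1}+\dots+\beta_0$. Here $k\ge2$, $\alpha$ is any irrational number, and the $\beta_i$ are independent and uniform on $[0,1)$.
\item $\xi_n=\lfloor(n+1)\alpha+\beta\rfloor-\lfloor n\alpha+\beta\rfloor$. Here $\alpha\in(0,1)$ is irrational and $\beta$ is uniform on $[0,1)$.
\item $\xi_n=1$ if $n\not\equiv a_i\pmod{q_i}$ for all $i$, and $\xi_n=0$ otherwise. Here $2\le q_1<q_2<\cdots$ are pairwise coprime, $\sum_i1/q_i<\infty$, and the residues $a_i$ are independent and uniform.
\end{enumerate}
Then $X$ is almost surely deterministic. However, $P(X)$ is normal in probability for every $P\in\Q[t]$ of degree at least two. The same holds for $yX$ whenever $y$ is generic for a non-atomic ergodic $b$-measure.
\end{cor}

When the $q_i$ are the squares of the primes, the law in (c) is the Mirsky measure, which describes the statistics of the squarefree integers.

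\subsection{Related literature}

Host \cite{Host} and Hochman--Shmerkin \cite{HS} showed that typical points of an ergodic $b$-measure of positive entropy are normal in multiplicatively independent bases. Convergence of the averaged laws, which is equivalent to \eqref{eq:prob}, is the form of equidistribution established in that setting by Johnson and Rudolph \cite{JR}. In entropy zero, Hochman \cite{Hoc} proved that typical points have dense orbits in independent bases.

The closest earlier results concern a single base. Non-affine analytic images of regular self-similar measures are pointwise normal \cite[Theorem~1.7]{HS}, and Baker and Banaji \cite{BB} obtained polynomial Fourier decay for nonlinear images. Dayan, Ganguly and Weiss \cite{DGW} proved normality for irrational multiples of numbers with i.i.d.\ digits. Manai \cite{Man} proved absolute normality of $P(X)$ for independent digits whose variances decay at a limited rate. These results are almost sure, but all rely on independent digits or on positive dimension. To our knowledge, none of them applies to a non-atomic invariant measure of entropy zero.

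Rauzy \cite{Rau} identified the deterministic numbers as those whose addition preserves normality. Bergelson and Downarowicz \cite{BD} gave examples showing that results of this type fail for multiplication. Theorem~\ref{thm:product} describes what happens instead for typical points.

Our proofs adapt some known devices. The reduction of equidistribution in a group extension to a cohomological equation is due to Furstenberg \cite{Fur}. The use of Lusin's theorem to exclude solutions is the essential value argument for cocycles \cite{Sch}. Comparing two digit configurations, so that a product becomes linear in the remaining factor, is the differencing step used for independent digits in \cite{Man}. The measure in Theorem~\ref{thm:counter} is built from superposed periodic patterns, in the manner of Toeplitz sequences \cite{JK}.

\section{Proof of the defect criterion}\label{sec:criterion}

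We first pass to two-sided digit sequences. We then compare a solution of \eqref{eq:res} along two digit strings with the same ends. Throughout, $\|t\|$ denotes the distance from $t$ to $\Z$.

\subsection{Preliminaries}

We use the following standard facts about the entropy $\mathrm h(\cdot)$; see \cite{Wal}.
\begin{enumerate}[(E1)]
\item Entropy is upper semicontinuous on $b$-measures, and $\Leb$ is the only $b$-measure of entropy $\log b$.
\item For an integer $k\ne0$, the image $k_*\lambda$ of a $b$-measure $\lambda$ under multiplication by $k$ has the same entropy as $\lambda$. Indeed, this factor map is finite-to-one.
\item Factors and joinings of zero-entropy systems have entropy zero. In particular, the deterministic numbers form an additive group.
\end{enumerate}

\begin{lemma}\label{lem:mean}
If $\frac1N\sum_{n<N}\E\, e(hb^nZ)\to0$ for every integer $h\neq0$, then $Z$ is normal in probability.
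\end{lemma}

\begin{proof}
By assumption, the averaged laws of $b^nZ\bmod1$ converge to $\Leb$. Put $F_L(z)=\frac1L\sum_{l<L}e(hb^lz)$. Then
\[
\Big|\frac1N\sum_{n<N}e(hb^nZ)\Big|\le\frac1N\sum_{n<N}|F_L(b^nZ)|+\frac{2L}N .
\]
The expectation of the right-hand side tends to $\int_0^1|F_L|\le L^{-1/2}$, and $L$ is arbitrary.
\end{proof}

Consider the solenoid
\[
\Sigma:=\{(x_j)_{j\in\Z}\in(\R/\Z)^{\Z}:x_{j+1}=bx_j\},
\]
whose coordinates we represent by numbers in $[0,1)$. Multiplication by $b$ is the shift on $\Sigma$. It is an automorphism, which we again denote by $T$. We put $\xi(x)=\lfloor bx_0\rfloor$ and call $\xi(T^{n-1}x)$ the digit of $x$ at position $n\in\Z$. Every $b$-measure has a unique invariant lift to $\Sigma$, which we denote by the same letter. Lifting preserves ergodicity and entropy.

The characters of $\Sigma$ are $\chi_r(x)=e(kx_j)$, where $r=kb^j\in\Z[1/b]$. They satisfy $\chi_r\circ T=\chi_{br}$. The homomorphism $\iota\colon\R\to\Sigma$ given by $\iota(t)=(b^jt\bmod1)_j$ satisfies $\iota(bt)=T\iota(t)$ and $\chi_r(\iota(t))=e(rt)$.

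For the rest of this section, $\mu$ and $\nu$ are non-atomic and ergodic. Resonance will first appear in the weaker form
\begin{equation}\label{eq:weak}
g(x,Tu)=\chi_r(u)^{\xi(x)}\,g(Tx,u),\qquad g\in L^2(\Sigma^2,\mu\times\nu)\setminus\{0\},\quad r\in\Z[1/b]\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:normalise}
If \eqref{eq:weak} has a solution, then it has one with $|g|=1$ and with $r=h$ a positive integer.
\end{lemma}

\begin{proof}
Write $r=kb^i$. Replace $g(x,u)$ by $g(x,T^{-i}u)$, and conjugate if $k<0$. This reduces to the case $r=h\ge1$. Let $B=\{g\neq0\}$. Dividing by $|g|$ on $B$, we may assume that $|g|=\mathbf 1_B$.

By \eqref{eq:weak}, $(x,Tu)\in B$ if and only if $(Tx,u)\in B$. Hence the $\nu$-measure of the section $B_x$ is $T$-invariant in $x$, so it is almost surely a positive constant. Since $\nu$ is ergodic,
\[
j(x,u):=\min\{j\ge0:(x,T^{-j}u)\in B\}
\]
is finite almost everywhere. It satisfies $j(x,Tu)=j(Tx,u)$. Define $\tilde g(x,u)=g(x,T^{-j}u)^{b^j}$ with $j=j(x,u)$. Then $|\tilde g|=1$. With $j=j(x,Tu)$ we obtain
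\[
\tilde g(x,Tu)=\big(e(h\xi(x)u_{-j})\,g(Tx,T^{-j}u)\big)^{b^j}=e(h\xi(x)u_0)\,\tilde g(Tx,u).\qedhere
\]
\end{proof}

\subsection{The differencing estimate}

Let $g$ and $h$ be as in Lemma~\ref{lem:normalise}. Let $A_m(x)=\lfloor b^mx_0\rfloor$ be the integer formed by the digits of $x$ at positions $1,\dots,m$. Since $A_{m+1}(x)=bA_m(x)+\xi(T^mx)$, induction on $m$ gives
\begin{equation}\label{eq:iterate}
g(x,T^mu)=e\big(hA_m(x)u_0\big)\,g(T^mx,u).
\end{equation}
The function $g$ is evaluated only at the two ends of the digit string. If two strings have the same ends, it therefore nearly cancels.

\begin{lemma}\label{lem:diff}
For every $\varepsilon>0$ there are a set $E\subset\Sigma$ with $\mu(E)>1-\varepsilon$ and an integer $\ell$ with the following property. Let $m\ge1$, and suppose that $x,\tilde x\in E\cap T^{-m}E$ have the same digits at all positions within distance $\ell$ of $0$ or of $m$. Then $D=A_m(x)-A_m(\tilde x)$ satisfies
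\[
\int|1-e(hDu_0)|^2\,d\nu(u)\le4\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
The map $G(x)=g(x,\cdot)$ is measurable from $\Sigma$ to the separable space $L^2(\nu)$. For almost every $x$, the identity \eqref{eq:iterate} holds in $L^2(\nu)$ for all $m$. By Lusin's theorem there is a compact set $E$ of such points, with $\mu(E)>1-\varepsilon$, on which $G$ is uniformly continuous. Points with the same digits at positions $-\ell,\dots,\ell$ are uniformly close in $\Sigma$ when $\ell$ is large. So we can choose $\ell$ such that the hypotheses imply
\[
\|G(x)-G(\tilde x)\|_2\le\varepsilon,\qquad\|G(T^mx)-G(T^m\tilde x)\|_2\le\varepsilon.
\]
By \eqref{eq:iterate} and the invariance of $\nu$, the first inequality reads
\[
\big\|e(hA_m(x)u_0)\,G(T^mx)-e(hA_m(\tilde x)u_0)\,G(T^m\tilde x)\big\|_2\le\varepsilon .
\]
By the second, we may replace $G(T^m\tilde x)$ by $G(T^mx)$ at the cost of another $\varepsilon$. Since $|g|=1$, the claim follows.
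\end{proof}

\begin{prop}\label{prop:resonance}
The pair $(\mu,\nu)$ is resonant if and only if \eqref{eq:weak} has a solution. In that case $\mu$ and $\nu$ are Dirichlet measures of entropy zero.
\end{prop}

\begin{proof}
A solution of \eqref{eq:res} lifts to a solution of \eqref{eq:weak}. Conversely, let $g$ be as in Lemma~\ref{lem:normalise}, and apply Lemma~\ref{lem:diff} with $\varepsilon<1/4$. For every $m$ we have $\mu(E\cap T^{-m}E)\ge1/2$. Split this set according to the digits in the two windows around $0$ and $m$. One of the classes has measure at least $\frac12b^{-4\ell-2}$.

As $\mu$ is non-atomic, $\max_A\mu(A_m=A)\to0$. So for large $m$ this class contains two points with $D\ne0$. Letting $\varepsilon\to0$, we obtain non-zero integers $k_j$ with $\int|1-e(k_ju_0)|^2\,d\nu\to0$. Thus $\nu$ is a Dirichlet measure and $(k_j)_*\nu\to\delta_0$. By (E1) and (E2), $\mathrm h(\nu)=0$.

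To exchange the roles of the two measures, put $g'(u,x)=\overline{g(x,u)}\,e(hx_0u_0)$. Since $(Tx)_0=bx_0-\xi(x)$, we find
\[
g'(u,Tx)=\overline{g(x,Tu)}\,e(hbx_0u_0)=e(h\xi(u)x_0)\,g'(Tu,x).
\]
This is \eqref{eq:weak} for the pair $(\nu,\mu)$. Hence $\mu$ is also a Dirichlet measure of entropy zero.

In entropy zero, the digits at positive positions almost surely determine all the others. So $g$ is a function of $(x_0,u_0)$, and it solves \eqref{eq:res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The first two cases are contained in Proposition~\ref{prop:resonance}. Suppose that $\mu$ has isolated defects and that $(\mu,\nu)$ is resonant. Take $\varepsilon<c/4$, and let $E$ and $\ell$ be as in Lemma~\ref{lem:diff}. Choose the coupling for $R=2\ell+1$ and lift it to $\Sigma^2$. Put
\[
x=T^{\ell+1}X,\qquad \tilde x=T^{\ell+1}\tilde X,\qquad m'=m-2\ell-1 .
\]
With probability at least $c-4\varepsilon>0$, the defect event occurs and $x,\tilde x\in E\cap T^{-m'}E$. On this event the digits of $x$ and $\tilde x$ agree within distance $\ell$ of $0$ and of $m'$. Moreover,
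\[
A_{m'}(x)-A_{m'}(\tilde x)=\delta b^j\qquad\text{with integers }j\ge0,\quad 0<|\delta|<b^K.
\]
Lemma~\ref{lem:diff} and the invariance of $\nu$ give $\int|1-e(h\delta u_0)|^2\,d\nu\le4\varepsilon^2$. There are finitely many $\delta$ and $\varepsilon$ is arbitrary, so the integral vanishes for one of them. Then $\nu$ is carried by a finite set, a contradiction.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:examples}}

In case (a), the digits are a factor of an ergodic unipotent affine map of a torus \cite{Fur}. In cases (b) and (c), they are a factor of an ergodic group rotation. So the law of $X$ is an ergodic $b$-measure of entropy zero, and $X$ is almost surely deterministic. By Theorems~\ref{thm:product}, \ref{thm:poly} and~\ref{thm:criterion}, it remains to find isolated defects.

(a) Let $m=4R$, and obtain $\tilde X$ by adding $1/(2bm)$ to $\beta_0$. Each digit changes with probability $1/(2m)$. These events are pairwise independent, because $(Q(n),Q(n'))$ is uniform modulo $\Z^2$ for $n\ne n'$. Hence a given position is the only one in $[1,m]$ to change with probability at least
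\[
\frac1{2m}\Big(1-\frac{m}{2m}\Big)=\frac1{4m}.
\]
Summing over the positions in $(R,m-R]$, we may take $c=1/8$ and $K=1$.

(b) Let $q$ be a large continued fraction denominator of $\alpha$, and let $m=q-1$. The points $n\alpha$ with $1\le n\le q$ are more than $1/(2q)$ apart modulo $1$. Add $1/(2q)$ to $\beta$. Then $\lfloor n\alpha+\beta\rfloor$ changes for at most one such $n$, and for each of them with probability $1/(2q)$. A change at $n$ alters only the digits $n-1$ and $n$. For large $q$, we may take $c=1/4$ and $K=2$.

(c) Let $q_j$ be large and $m=\lfloor q_j/2\rfloor$. Obtain $\tilde X$ by resampling $a_j$. The old residue class misses $[1,m]$ with probability at least $1/2$. Independently, with probability $\frac{m-2R}{q_j}\prod_{i\ne j}(1-1/q_i)$, the new class meets $(R,m-R]$ in a position that no other modulus removes. Then exactly one of the first $m$ digits changes. We may take $c=\frac18\prod_i(1-1/q_i)$ and $K=1$. \qed

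\section{Proof of Theorems~\ref{thm:product} and~\ref{thm:poly}}\label{sec:main}

The limiting distributions in question have two symmetries. One increases $n$. The other deletes the first digit of $X$, which is allowed because $\mu$ is invariant. Comparing the two leads to \eqref{eq:weak}.

We use the following observation repeatedly. Suppose that an invertible measure-preserving map $\Phi$ of a product space covers an invertible map $\phi$ of the first factor. Then conditional expectation onto that factor satisfies
\begin{equation}\label{eq:commute}
\E[F\circ\Phi\mid\text{first factor}]=\E[F\mid\text{first factor}]\circ\phi .
\end{equation}

\subsection{The non-resonant case}

\begin{proof}[Proof of Theorem~\ref{thm:product}(i)]
Let $y$ be generic for $\nu$, and let $x\in\Sigma$ have law $\mu$. Put
\[
Z_n(x)=\big(x,\ \iota(b^ny),\ \iota(b^nx_0y)\big)\in\Sigma^3 .
\]
Let $\Pi$ be a limit point of the averages over $n<N$ of the laws of $Z_n$. Its marginal on the first two coordinates is $\mu\times\nu$. Consider the bijections
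\[
\sigma(x,u,z)=(x,Tu,Tz),\qquad\tau(x,u,z)=\big(Tx,\ u,\ Tz-\xi(x)u\big).
\]
We have $\sigma Z_n(x)=Z_{n+1}(x)$ and $\tau Z_n(x)=Z_n(Tx)$. The map $\sigma$ is continuous, and $\tau$ is continuous outside the $\Pi$-null set $\{bx_0\in\Z\}$. Hence both maps preserve $\Pi$.

Let $g_r(x,u)=\E_\Pi[\chi_r(z)\mid x,u]$. By \eqref{eq:commute},
\[
g_r(x,Tu)=g_{br}(x,u),\qquad g_r(Tx,u)=\chi_r(u)^{-\xi(x)}g_{br}(x,u).
\]
So $g_r$ satisfies the equation in \eqref{eq:weak}. By Proposition~\ref{prop:resonance}, $g_r=0$ for every $r\neq0$. In particular, $\E_\Pi\chi_h(z)=0$ for all integers $h\ne0$. This holds for every limit point, so Lemma~\ref{lem:mean} shows that $yX$ is normal in probability.

Finally, $Y$ is almost surely generic for $\nu$. The statement about $XY$ follows by conditioning on $Y$ and dominated convergence.
\end{proof}

\subsection{The resonant case}

\begin{proof}[Proof of Theorem~\ref{thm:product}(ii)]
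Both entropies vanish by Proposition~\ref{prop:resonance}. We have $b^nx_0u_0=A_n(x)u_0+x_nu_0$. So \eqref{eq:iterate} gives, almost surely and for all $n$,
\[
e(hb^nx_0u_0)=\alpha_n\beta_n,\qquad\text{where}\quad\alpha_n=g(x,T^nu),\quad\beta_n=\overline{g(T^nx,u)}\,e(x_nhu_0).
\]
For fixed $x$, the process $(\alpha_n)$ is a factor of $(\Sigma,\nu,T)$. For fixed $u$, the process $(\beta_n)$ is a factor of $(\Sigma,\mu,T)$. By the theorems of Birkhoff and Fubini, almost surely each of the two sequences is generic for a zero-entropy shift-invariant measure on sequences in the unit circle.

Every limit point of the empirical measures of the pair $(\alpha_n,\beta_n)$ is a joining of these two measures. By (E3), the number $hx_0u_0$ is deterministic. By (E2), so is $x_0u_0$.
\end{proof}

\subsection{Polynomials of higher degree}

We add the powers of $X$ one at a time. The square leads to the resonance equation. For higher powers, an obstruction would force $X$ to be rational.

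\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\Pi$ be a limit point of the averages over $n<N$ of the laws of
\[
Z_n(x)=\big(x,\ \iota(b^nx_0),\ \iota(b^nx_0^2),\dots,\iota(b^nx_0^d)\big)\in\Sigma^{d+1}.
\]
Denote the coordinates by $(x,\theta^{(1)},\dots,\theta^{(d)})$. For fixed $r$ and large $n$ we have $\chi_r(\iota(b^nx_0))=\chi_r(T^nx)$. By the ergodic theorem, the marginal of $(x,\theta^{(1)})$ is therefore $\mu\times\mu$.

The measure $\Pi$ is invariant under the map $\sigma$ that fixes $x$ and applies $T$ to every $\theta^{(i)}$. Define a bijection $\tau$ by
\[
x\mapsto Tx,\qquad\theta^{(i)}\mapsto\sum_{l=1}^i\binom il(-\xi(x))^{i-l}\,T^l\theta^{(l)} .
\]
Expanding $(bx_0-\xi(x))^i$ shows that $Z_n(Tx)$ and $\tau Z_n(x)$ differ only by the terms $(-\xi(x))^i\iota(b^n)$. These tend to $0$ in $\Sigma$, uniformly in $x$. Since $\tau$ is continuous $\Pi$-almost everywhere, it also preserves $\Pi$.

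We prove by induction on $j=2,\dots,d$ that $\theta^{(j)}$ is Haar distributed and independent of the preceding coordinates. Fix $r\ne0$ and put
\[
g=\E_\Pi\big[\chi_r(\theta^{(j)})\mid x,\theta^{(1)},\dots,\theta^{(j-1)}\big].
\]
We must show that $g=0$. Write $\omega=(x,\theta^{(1)},\dots,\theta^{(j-2)})$. The map $\rho=\tau\sigma^{-j}$ induces a measure-preserving bijection of the variable $\omega$. It acts on the next two coordinates by
\begin{equation}\label{eq:rho}
\theta^{(j-1)}\mapsto T^{-1}\theta^{(j-1)}+f_1(\omega),\qquad
\theta^{(j)}\mapsto\theta^{(j)}-j\xi(x)\,T^{-1}\theta^{(j-1)}+f_2(\omega),
\end{equation}
for certain functions $f_1,f_2$, which vanish when $j=2$.

Let $j=2$. Then \eqref{eq:commute} and \eqref{eq:rho}, with $u=T^{-1}\theta^{(1)}$, give
\[
g(x,Tu)=\chi_{2r}(u)^{\xi(x)}g(Tx,u).
\]
Since $(\mu,\mu)$ is not resonant, Proposition~\ref{prop:resonance} shows that $g=0$.

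Let $j\ge3$. By the induction hypothesis, $\theta^{(j-1)}$ is Haar distributed and independent of $\omega$. So we can expand
\[
g=\sum_{s\in\Z[1/b]}c_s(\omega)\,\chi_s(\theta^{(j-1)}).
\]
By \eqref{eq:commute} and \eqref{eq:rho}, we have $g\circ\rho=g\cdot\chi_{-jr\xi(x)/b}(\theta^{(j-1)})\,\chi_r(f_2(\omega))$. Comparing Fourier coefficients gives
\[
|c_{bs-jr\xi(x)}(\rho\omega)|=|c_s(\omega)| .
\]
Thus the finite measure $|c_s(\omega)|^2\,d\Pi(\omega)$ on pairs $(\omega,s)$ is preserved by
\[
(\omega,s)\mapsto\big(\rho\omega,\ bs-jr\xi(x)\big).
\]
This map multiplies the real number $t=s-jrx_0$ by $b$. A finite measure on $\R$ that is invariant under $t\mapsto bt$ is concentrated at $0$. But $t=0$ forces $x_0\in\Q$, which is a $\mu$-null event. Hence $g=0$, and the induction is complete.

Choose an integer $q\ge1$ with $qP=\sum_{i=0}^da_it^i\in\Z[t]$. For every integer $h\ne0$,
\[
\E_\Pi\prod_{i=1}^d\chi_{ha_i}(\theta^{(i)})=0,
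\]
because $a_d\ne0$. So the averaged laws of $b^nqP(X)\bmod1$ converge to $\Leb$. Any limit point $\lambda$ of the averaged laws of $b^nP(X)\bmod 1$ is then a $b$-measure with $q_*\lambda=\Leb$. By (E1) and (E2), $\lambda=\Leb$. Lemma~\ref{lem:mean} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

We superpose infinitely many sparse periodic patterns. On squaring, each pattern produces coefficients that grow linearly and would eventually fill all digit positions. We cancel this growth by the cross term with the next pattern. All other cross terms are made sparse by a divisibility condition.

Put $q_0=1$, $q_1=2$, $c_1=1$ and $Q_k=b^{q_k}-1$. For $k\ge1$ define
\[
M_k=2Q_{k-1},\qquad q_{k+1}=M_kq_k,\qquad c_{k+1}=-\tfrac12M_kc_k .
\]
Then $Q_k\mid Q_{k+1}$ and $|c_k|=Q_0Q_1\cdots Q_{k-2}$. Since $q_0+\dots+q_{k-2}<q_{k-1}$, we have
\begin{equation}\label{eq:sizes}
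|c_k|\le b^{q_{k-1}-1},\qquad c_k^2M_k\le b^{3q_{k-1}}.
\end{equation}
The ratios $q_k/q_{k-1}$ grow faster than any exponential in $k$.

Let $\omega$ be Haar distributed in the odometer $\varprojlim\Z/q_k\Z$. Let $p_k\in\{1,\dots,q_k\}$ be its residue modulo $q_k$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:pk}
p_k\ge q_k/k^2\qquad\text{for all large }k.
\end{equation}
We work on this event and set
\[
V_k=c_k\sum_{j\ge0}b^{-p_k-jq_k}=\frac{c_kb^{q_k-p_k}}{Q_k},\qquad V=\sum_{k\ge1}V_k,\qquad X=\{V\}.
\]
The series converges absolutely by \eqref{eq:sizes} and \eqref{eq:pk}. Write $S_k=V_1+\dots+V_k\in Q_k^{-1}\Z$, with $S_k=0$ for $k\le0$.

\begin{lemma}\label{lem:law}
The law of $X$ is a non-atomic ergodic $b$-measure of entropy zero.
\end{lemma}

\begin{proof}
We have $bV_k(\omega)=V_k(\omega-1)+c_k\mathbf 1_{\{p_k=1\}}$, and $p_k=1$ for only finitely many $k$. Hence $TX(\omega)=X(\omega-1)$. So the law of $X$ is a factor of the odometer, and it is ergodic with entropy zero.

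For large $k$ we have $b^{-q_k}\le|V_k|\le2b^{q_{k-1}-p_k}$. By \eqref{eq:pk}, this gives $|V_{k+1}|=o(|V_k|)$, and then
\[
0<|V-S_k|\le2|V_{k+1}|=o(1/Q_k).
\]
Therefore $V$ is irrational. An ergodic $b$-measure with an atom is carried by a periodic orbit of rationals, so the law of $X$ has no atoms.
\end{proof}

We decompose the square as
\[
V^2=\sum_{k\ge1}W_k,\qquad W_k=V_k^2+2V_kV_{k+1}+2V_kS_{k-2}\in\Q .
\]
The next lemma shows that the orbit of $W_k$ spends most of its time near $0$, uniformly in the length of the orbit.

\begin{lemma}\label{lem:sparse}
Almost surely, for all large $k$,
\[
\sup_{N\ge1}\frac1N\sum_{n<N}\|b^nW_k\|\le\varepsilon_k:=2b^{-3q_{k-1}}+36k^2\frac{q_{k-1}}{q_k}.
\]
\end{lemma}

\begin{proof}
Put $z=b^{-q_k}$, $M=M_k$ and $L=3q_{k-1}$. Write $p_{k+1}=p_k+sq_k$ with $0\le s<M$. Since $2c_{k+1}=-Mc_k$,
\[
V_k^2+2V_kV_{k+1}=c_k^2b^{-2p_k}\Big(\frac1{(1-z)^2}-\frac{Mz^s}{(1-z)(1-z^M)}\Big)=\sum_{j\ge0}c_k^2w_j\,b^{-2p_k-jq_k},
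\]
where
\[
w_j=j+1-M\Big(\Big\lfloor\frac{j-s}M\Big\rfloor+1\Big)\in[s+1-M,\ s].
\]
The linear growth in $j$ has cancelled, and $|c_k^2w_j|\le b^L$ by \eqref{eq:sizes}.

Next, $c_kS_{k-2}$ is an integer, because $Q_{k-2}\mid c_k$. Thus
\[
2V_kS_{k-2}=\sum_{j\ge0}(2c_kS_{k-2})\,b^{-p_k-jq_k}
\]
also has integer coefficients. They are at most $b^L$ in absolute value for large $k$, since the sequence $S_k$ is bounded.

So $W_k$ is a sum of two series $\sum_ta_tb^{-t}$ with integers $|a_t|\le b^L$. In each of them, $t$ runs through a progression with difference $q_k$ that starts at or after $p_k$. Call $n$ \emph{exceptional} if $(n,n+2L]$ contains such a $t$. If $n$ is not exceptional, then
\[
\|b^nW_k\|\le2\sum_{t>n+2L}b^{L+n-t}\le2b^{-L}.
\]
For large $k$, \eqref{eq:pk} gives $2L\le p_k/2$, so every exceptional $n$ is at least $p_k/2$. If $N>p_k/2$, then each progression has at most $N/q_k+1\le3N/p_k$ terms below $N+2L$. Hence, for every $N$, the number of exceptional $n<N$ is at most
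\[
\frac{12LN}{p_k}\le36k^2\frac{q_{k-1}}{q_k}\,N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We show first that $V^2$ is almost surely deterministic. Let $\lambda$ be a limit point of $L_N(V^2)$, and put $R_K=\sum_{k>K}W_k$. Passing to a further subsequence, we may assume that $L_N(R_K)$ converges to a $b$-measure $\lambda_K$ for every $K$.

The number $V^2-R_K$ is rational. If $m$ is its denominator, then $m_*\lambda=m_*\lambda_K$. So $\mathrm h(\lambda)=\mathrm h(\lambda_K)$ by (E2). By Lemma~\ref{lem:sparse}, for large $K$,
\[
\int\|z\|\,d\lambda_K(z)\le\sum_{k>K}\varepsilon_k ,
\]
and the right-hand side tends to $0$. Thus $\lambda_K\to\delta_0$, and (E1) gives $\mathrm h(\lambda)=0$.

Finally, $X^2\equiv V^2-2\lfloor V\rfloor V\pmod1$. The number $V$ is almost surely deterministic by Lemma~\ref{lem:law} and the ergodic theorem. By (E3), $X^2$ is almost surely deterministic.
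\end{proof}

\end{document}
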